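# The Exact Error Exponent of Pure Exploration in Many-Armed Bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability that the simple regret exceeds $\varepsilon$ after $n$ pulls, when the number $K$ of arms is large and their reward distributions fill a compact, possibly nonparametric, set. The smallest achievable probability is $\exp\big(-(R^2/2+o(1))\,n/\ln^2K\big)$. Here $R$ is the largest Fisher–Rao distance, measured along paths inside the set, from a distribution to the $\varepsilon$-suboptimal ones. The lower bound holds for forecasters that know the distributions up to their order. One forecaster, which knows nothing about them, attains it on all such problems. We then consider arbitrary spaces of arms and characterize the noisy families of environments on which the simple regret can be made to vanish. Every such family admits the error probability $\exp\big(-(2\arcsin^2\varepsilon-o(1))\,n/\ln^2n\big)$, and this universal constant is optimal.

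## 1. Introduction

In a pure exploration problem, a forecaster spends $n$ pulls on a set of stochastic arms and then recommends one of them. Bubeck, Munos and Stoltz [2] assess the recommendation by its simple regret $r_n$, the gap between the best mean payoff and that of the recommended arm. For finitely many arms, they show that the optimal decay of the simple regret is exponential, without identifying the exponent. For continuous mean payoffs on a metric space, they show that it can be made to vanish exactly when the space is separable. Two questions remain. What is the optimal exponent of a given problem, and can one forecaster attain it on all problems? Which families of problems can be explored, and how fast?

For identifying the best of a fixed number of arms, the first question (see [12]) has received negative answers [3, 5, 6]. With many arms, however, one usually wants a good arm rather than the best one, and the relevant quantity is the tail $\mathbb P\{r_n>\varepsilon\}$. We determine its exponent, with the exact constant, as the number of arms grows. In this regime a uniformly optimal forecaster exists.

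The closest earlier work is that of Gong and Sellke [7], which follows Grossman and Moshkovitz [8]. For Bernoulli arms drawn from an infinite reservoir, they found the rate $n/\ln^2 n$ and expressed the sharp constant through the Fisher distance between two Bernoulli laws. Their algorithm is tuned to the target accuracy, and their lower bound is stated for a suitably chosen reservoir. The idea behind our lower bound, a slow downward drift of the heavily sampled arms, is theirs. They handle other bounded rewards by converting them to Bernoulli ones, which on a given problem can lose an arbitrarily large factor in the exponent (Example 1). For finitely many arms, Zhao, Stephens, Szepesvári and Jun [13] bound the tail of Sequential Halving up to logarithmic factors in the exponent. In our regime they obtain the order $n\varepsilon^2/\ln^3K$.

On the second question, Hanneke and Wang [9] and Chen et al. [4] characterize the noisy classes that can be learned with a budget uniform over the class. The explorability of [2] is the weaker, environment-by-environment notion. Without noise, Hanneke and Yang [10] show that learnability can be undecidable.

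### Contents and structure of the paper

Section 2 states the main result (Theorem 1), and Section 3 proves its lower bound.

Section 4 proves the upper bound. It rests on a new analysis of Successive Rejects [1], in which the successive rejections define orthogonal contrasts. The original algorithm turns out to be exactly optimal for one-parameter exponential families. In general the arms must be ranked by another statistic, which the forecaster learns. Section 5 draws consequences for infinite reservoirs and gives examples.

Section 6 treats arbitrary spaces of arms. The criterion for explorability is a simple extension of the arguments of [2, 9]. The main contribution there is the universal rate and its optimality (Theorems 4 and 5).

## 2. Problem setup, notation, main result

Arm $i\in\{1,\dots,K\}$ has a distribution $\nu_i$ on $[0,1]$, with mean $\mu_i=\mu(\nu_i)$. Its successive rewards are $X_{i,1},X_{i,2},\dots$, and all rewards are independent. A forecaster makes at most $n$ adaptive, possibly randomized pulls and recommends an arm $J_n$. Its simple regret is $r_n=\max_i\mu_i-\mu_{J_n}$. Unless stated otherwise, it knows $n$. For a permutation $\pi$, we write $\mathbb P_\pi$ for the law under which arm $i$ has distribution $\nu_{\pi(i)}$. Throughout,
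$$s=n/\ln^2K .$$

A **model** is a set $S$ of distributions on $[0,1]$, with densities $p_\nu$ relative to a common probability measure $\rho$, such that $\{\ln p_\nu:\nu\in S\}$ is compact in $L^\infty(\rho)$. We equip it with the Hellinger distance
$$h(\nu,\nu')=2\,\big\|\sqrt{p_\nu}-\sqrt{p_{\nu'}}\big\|_{L^2(\rho)} .$$
With this normalization, the $h$-length of a smooth path is its Fisher–Rao length. Balls are closed $h$-balls centered in $S$.

We use two elementary facts. First, the integrals of a $[0,1]$-valued function under $\nu$ and $\nu'$ differ by at most $h(\nu,\nu')/2$. Second, uniformly on $S$,
$$\mathrm{KL}(\nu,\nu')\le\big(\tfrac12+o(1)\big)\,h(\nu,\nu')^2\qquad\text{as }h(\nu,\nu')\to0. \tag{1}$$
Indeed, with $u=\ln(p_{\nu'}/p_\nu)$ we have $\mathrm{KL}=\int(e^u-1-u)\,d\nu$ and $h^2=4\int(e^{u/2}-1)^2d\nu$. By compactness, $\|u\|_\infty\to0$ uniformly as $h\to0$.

Let $\mu_S=\max_S\mu$ and $S_\varepsilon=\{\nu\in S:\mu(\nu)\le\mu_S-\varepsilon\}$. Let $d(\nu,S_\varepsilon)$ be the infimum of the lengths of the paths **in $S$** from $\nu$ to $S_\varepsilon$, equal to $+\infty$ if there is no such path. The complexity of the problem will be described by
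$$R(\varepsilon)=\sup_{\nu\in S}\,d(\nu,S_\varepsilon).$$
This function is nondecreasing, so $R(\varepsilon+)=R(\varepsilon)$ for all but countably many $\varepsilon$.

For arms $\nu_1,\dots,\nu_K\in S$ we consider two conditions.

- **(A$_\eta$)** Every ball of radius $\eta/\ln K$ contains at least $K^{1-\eta}$ arms.
- **(B)** Every ball of radius $1/\ln\ln K$ contains at least $K/\sqrt{\ln K}$ arms.

A sequence of $K$-tuples, with $K\to\infty$, **fills** $S$ if for each $\eta>0$ both conditions hold for all large $K$. Section 5 shows that random samples of arms do so under a mild assumption.

**Theorem 1 (Main result).** *For each $\varepsilon>0$ there is a forecaster, depending only on $\varepsilon$, $K$ and $n$, with the following property. Let $S$ be any model with $R(\varepsilon+)=R(\varepsilon)$, let the arms fill $S$, and let $n\ge K(\ln K)^{3/2}$. Then, as $K\to\infty$,*
$$-\frac{\ln^2K}{n}\,\ln\Big(\frac1{K!}\sum_\pi\mathbb P_\pi\{r_n>\varepsilon\}\Big)\longrightarrow\frac{R(\varepsilon)^2}{2}.$$
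*For any other forecaster, even one that knows the distributions up to their order, the upper limit of the left-hand side is at most $R(\varepsilon)^2/2$.*

There is no upper restriction on $n$. The theorem is the combination of Theorems 2 and 3 below.

## 3. The slower the drift, the harder it is to detect

**Theorem 2 (Distribution-dependent lower bound).** *Let $S$ be a model, $\varepsilon>0$ and $c>R(\varepsilon+)^2/2$. There are $\eta\in(0,1/10)$ and $K_0$ such that, for all $K\ge K_0$, all $n\ge K/2$, all arms in $S$ satisfying (A$_\eta$) and all forecasters,*
$$\frac1{|\Sigma|}\sum_{\pi\in\Sigma}\mathbb P_\pi\{r_n>\varepsilon\}\ge e^{-cs}.$$
*Here $\Sigma$ is the set of products of at most $2K^{1-3\eta}$ disjoint transpositions. The same bound holds for the average over all permutations.*

**Proof.** We let each arm drift towards $S_\varepsilon$, at constant speed in the logarithm of its number of pulls. The resulting history is almost as likely under a reordering of the original arms in which the recommendation is bad.

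Choose $\varepsilon'>\varepsilon$, then $R'>R(\varepsilon')$, then $\eta\in(0,1/10)$, so that
$$c':=\tfrac12\Big(\frac{R'}{1-4\eta}+\eta\Big)^2<c .$$
Let $C$ bound the absolute values of all log-likelihood ratios within $S$. The asymptotic statements below are for $K\to\infty$, uniformly in $n$, the arms and the forecaster.

**Step 1** defines the drifting environment. For each $i$, take a 1-Lipschitz path $\gamma_i:[0,\infty)\to S$ with $\gamma_i(0)=\nu_i$ and $\gamma_i(x)\in S_{\varepsilon'}$ for $x\ge R'$. Set
$$t_-=nK^{3\eta-1},\qquad t_+=\lceil nK^{-\eta}\rceil,\qquad \theta=\frac{R'}{(1-4\eta)\ln K-1},\qquad x(t)=\theta\ln^+(t/t_-).$$
Under $\mathbb Q$, the rewards are independent and $X_{i,t}$ has law $\gamma_i(x(t))$. Note that $x(\tau/e)\ge R'$ whenever $\tau\ge t_+$.

After the recommendation, pull $J_n$ until it has at least $t_+$ pulls. Let $\tau_i$ be the final number of pulls of arm $i$, so that $\sum_i\tau_i\le n+t_+=(1+o(1))n\le2n$.

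**Step 2** associates a permutation with each history. Call $i$ *heavy* if $\tau_i>t_-$. There are at most $2K^{1-3\eta}$ heavy arms, and $J_n$ is one of them.

At most $K^{1-\eta}/2$ arms have more than $4nK^{\eta-1}$ pulls, and $4nK^{\eta-1}\le t_-$. By (A$_\eta$), we can therefore give the heavy arms $i$ distinct non-heavy partners $i'$ such that
$$h\big(\nu_{i'},\gamma_i(x(\tau_i/e))\big)\le\eta/\ln K,\qquad \tau_{i'}\le4nK^{\eta-1}.$$
Choose them by a fixed rule, and let $\hat\pi\in\Sigma$ exchange each heavy arm with its partner.

In the ordering $\hat\pi$, arm $J_n$ has mean at most $\mu_S-\varepsilon'+o(1)$. By (A$_\eta$), the best mean is $\mu_S-o(1)$. Thus $r_n>\varepsilon$ in that ordering.

**Step 3** bounds the likelihood ratio of $\mathbb Q$ to $\mathbb P_{\hat\pi}$ at the observed history. For deterministic $i,j,\tau$, let
$$\Lambda_{i,j,\tau}=\sum_{t\le\tau}\ln\frac{p_{\gamma_i(x(t))}}{p_{\nu_j}}(X_{i,t}).$$
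By Hoeffding's inequality, it exceeds its $\mathbb Q$-expectation by more than $\tau/\ln^3K$ with probability at most $\exp(-\tau/(2C^2\ln^6K))$. Since $t_-\ge K^{3\eta}/2$, the event $G$ that this happens for no $i,j$ and no $\tau>t_-$ satisfies $\mathbb Q(G)\ge1/2$.

Suppose that $\tau>t_-$ and that $\nu_j$ is within $\eta/\ln K$ of $\gamma_i(x(\tau/e))$. Then
$$h\big(\gamma_i(x(t)),\nu_j\big)\le\theta\,|\ln(et/\tau)|+\eta/\ln K .$$
For $\tau/\ln^3K\le t\le\tau$ this is $o(1)$, and (1) applies. The smaller values of $t$ contribute at most $C\tau/\ln^3K$ to the expectation. Moreover,
$$\frac1\tau\sum_{t\le\tau}\ln^2(et/\tau)\longrightarrow\int_0^1(1+\ln u)^2du=1 .$$
Minkowski's inequality therefore gives $\mathbb E_{\mathbb Q}\Lambda_{i,j,\tau}\le(c'+o(1))\,\tau/\ln^2K$.

On $G$, the heavy arms thus contribute at most $(c'+o(1))s$ to the log-likelihood ratio. Their partners contribute at most $C\cdot2K^{1-3\eta}\cdot4nK^{\eta-1}=o(s)$. The other arms contribute nothing, because they were not moved and have not started to drift.

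**Step 4** changes the measure. Let $E_\pi$ be the set of histories on which $\hat\pi=\pi$ and $\ln(d\mathbb Q/d\mathbb P_\pi)$ obeys the bound of Step 3. Then $\sum_{\pi}\mathbb Q(E_\pi)\ge1/2$, so
$$\sum_{\pi\in\Sigma}\mathbb P_\pi\{r_n>\varepsilon\}\ge\sum_{\pi\in\Sigma}\mathbb P_\pi(E_\pi)\ge\tfrac12\,e^{-(c'+o(1))s}.$$
Since $\ln|\Sigma|\le4K^{1-3\eta}\ln K=o(s)$, the first claim follows. Averaging it over all initial orderings gives the second. ∎

## 4. Upper bounds on the tail of the simple regret

In this section $K$ is large, and
$$L=\lfloor\ln\ln\ln K\rfloor,\qquad a=(\ln K)^{-1/100},\qquad k=\lfloor K/(\ln K)^{3/4}\rfloor .$$
An event is *negligible* if its probability is at most $e^{-g_Ks}$ for some sequence $g_K\to\infty$.

### 4.1. Successive Rejects with an index

Let $\psi(x)=(x,x^2,\dots,x^L)$ and $m(\nu)=\int\psi\,d\nu$. Let $\hat m_{i,t}$ be the average of $\psi$ over the first $t$ rewards of arm $i$.

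An **index** is a polynomial $\varphi$ in finitely many moments, and we write $\varphi(\nu)$ for its value at the moments of $\nu$. Its **variance** is the polynomial
$$v_\varphi(y)=\sum_{p,q}\partial_p\varphi(y)\,\partial_q\varphi(y)\,(y_{p+q}-y_py_q).$$
The index has **size at most $L$** if it involves only the first $L/2$ moments and the following hold on $[0,1]^L$:

- $|\varphi|\le L$, and the Hessian of $\varphi$ has operator norm at most $L$;
- $\varphi$ and $v_\varphi$ are $L$-Lipschitz for the supremum norm.

Any fixed index has size at most $L$ for large $K$. In that case $v_\varphi(\nu)$ is the variance of $\nabla\varphi(m(\nu))\cdot\psi(X)$ for $X\sim\nu$.

> **SR($\varphi$).** Let $B=(n-K)\big/\big(\tfrac12+\sum_{j=2}^K\tfrac1j\big)$, $t_j=\lceil B/j\rceil$ and $A_K=\{1,\dots,K\}$.
>
> For $j=K,K-1,\dots,2$:
> 1. pull each arm of $A_j$ until it has $t_j$ pulls;
> 2. form $A_{j-1}$ by removing an arm that minimizes $\varphi(\hat m_{i,t_j})$.
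>
> Recommend the element of $A_1$.

The number of pulls is $t_2+\sum_{j\ge2}t_j\le n$. When $\varphi$ is the mean, this is the Successive Rejects algorithm of [1].

**Proposition 1.** *Fix $z>0$. Let $n\ge\frac12K(\ln K)^{3/2}$, let $\varphi$ have size at most $L$, and let $x,\sigma\ge1/L$ satisfy $x\ge z\sigma$. Consider any arms on $[0,1]$ such that $v_\varphi(\nu_i)\le\sigma^2$ for all $i$, and $\varphi(\nu_i)\ge b$ for at least $2k$ arms. Then SR($\varphi$) ensures that*
$$\mathbb P\{\varphi(\nu_{J_n})\le b-x\}\le\exp\big(-(z^2/2-o(1))\,s\big),$$
*where the $o(1)$ term depends only on $K$ and $z$.*

**Proof.** We may assume that $x\le2L$, since otherwise the event is empty. We have $B=(1+o(1))\,s\ln K$ and $t_K\ge B/K\ge\frac13\sqrt{\ln K}$.

**Step 1** shows that the last $k$ arms are good on average. Call $i$ *erratic* if $\|\hat m_{i,t}-m(\nu_i)\|_\infty>a$ for some $t\ge t_K$. These events are independent, and each has probability at most $\sum_{t\ge t_K}2Le^{-2a^2t}\le e^{-a^2t_K}$. Hence at least $ak$ arms are erratic with probability at most
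$$\Big(\frac{eK}{ak}\,e^{-a^2t_K}\Big)^{ak}\le e^{-a^3kt_K/2}.$$
This is negligible, as $a^3kt_K\ge(1-o(1))\,s(\ln K)^{0.22}$.

Suppose that fewer than $ak$ arms are erratic. Then more than $k$ non-erratic arms have $\varphi(\nu_i)\ge b$. None of them can be rejected while a non-erratic arm with $\varphi(\nu_i)<b-2La$ is active. So $A_k$ contains no arm of the latter kind, and since $|\varphi|\le L$,
$$\frac1k\sum_{i\in A_k}\varphi(\nu_i)\ge b-4La. \tag{2}$$

**Step 2** turns an error into a large value of a single statistic. For $2\le j\le k$, let
$$w_j=\frac{\mathbf 1_{A_{j-1}}}{j-1}-\frac{\mathbf 1_{A_j}}{j}\in\mathbb R^K,\qquad Z=\sum_{j=2}^k\sum_iw_j(i)\big(\varphi(\hat m_{i,t_j})-\varphi(\nu_i)\big).$$
Removing a smallest value cannot decrease an average, so $\sum_iw_j(i)\varphi(\hat m_{i,t_j})\ge0$. Also, $\sum_jw_j=\mathbf 1_{A_1}-\mathbf 1_{A_k}/k$. When (2) holds, the event of the proposition therefore implies that $Z\ge x-4La$.

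The key fact is that **the vectors $w_j$ are orthogonal**. Indeed, for $j'<j$, the vector $w_{j'}$ sums to zero and is supported in $A_{j-1}$, where $w_j$ is constant. Their norms are given by $\|w_j\|_2^2=1/(j(j-1))$ and $\|w_j\|_1=2/j$.

In the next two steps we fix a deterministic chain $A_1\subset\dots\subset A_k$ and bound the corresponding statistic $Z$. Taylor's formula splits it into a linear part and a remainder. For $i\in A_k$, let $l_i=\min\{j:i\in A_j\}$. Then $w_j(i)$ equals $1/(j(j-1))$ for $j>l_i$, equals $-1/j$ for $j=l_i$, and vanishes for $j<l_i$.

**Step 3** deals with the linear part. It equals $\sum_{i,u}c_{i,u}\xi_{i,u}$, where
$$c_{i,u}=\sum_{j:\,t_j\ge u}\frac{w_j(i)}{t_j},\qquad \xi_{i,u}=\nabla\varphi(m(\nu_i))\cdot\big(\psi(X_{i,u})-m(\nu_i)\big).$$
The $\xi_{i,u}$ are independent and centered, are bounded by $L$, and have variances at most $\sigma^2$. By orthogonality,
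$$\sum_{i,u}c_{i,u}^2=\sum_{j=2}^k\frac1{j(j-1)t_j}\le\frac{1+\ln K}{B}=\frac{1+o(1)}s .$$
Since $B/j\le t_j\le2B/j$, we also have
$$B\,|c_{i,u}|\le1+\sum_{l_i<j\le\min(k,\,2B/u)}\frac1{j-1}.$$

The $l_i$ are distinct, so at most $B(1+\ln K)/\ln^4K$ pairs $(i,u)$ satisfy $u<B/(l_i\ln^4K)$. Their total contribution is at most $L(2+\ln K)^2/\ln^4K\le a$.

For all other pairs, $|c_{i,u}|=O(\ln\ln K)/B$. By Bernstein's inequality, their sum is at least $x'=x-6La$ with probability at most
$$\exp\Big(-\frac{x'^2}{(2+o(1))\,\sigma^2/s+O(L^2\ln\ln K)/B}\Big)\le e^{-(z^2/2-o(1))s}.$$
The last inequality uses $x,\sigma\ge1/L$. This gives $x'=(1-o(1))x$ and makes the second term of the denominator $o(\sigma^2/s)$.

**Step 4** deals with the remainder. It is at most $\frac L2\sum_{p\le L}Q_p$, where
$$Q_p=\sum_{j,i}|w_j(i)|\,\big(\hat m_{i,t_j}-m(\nu_i)\big)_p^2=\zeta^\top M\zeta,\qquad \zeta_{i,u}=X_{i,u}^p-\mathbb EX_{i,u}^p .$$
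The matrix $M$ is block diagonal. The block of arm $i$ is $\sum_j|w_j(i)|\,e_je_j^\top$, with $e_j=\mathbf 1_{[1,t_j]}/t_j$. In particular, $\operatorname{tr}M=\sum_j2/(jt_j)\le2k/B$.

Within this block, the term $j=l_i$ has norm at most $1/B$. The sum of the other terms has the same norm as the Gram matrix of the vectors $\sqrt{w_j(i)}\,e_j$, for $j>l_i$. The entries of that matrix are nonnegative and at most
$$\frac2{jj'}\cdot\frac{\min(j,j')}B=\frac2{B\max(j,j')}.$$
The matrix $(1/\max(j,j'))$ has norm at most 4, by Schur's test with the weights $j^{-1/2}$. Hence $\|M\|\le9/B$.

Let $\lambda=B/9$ and let $g$ be an independent standard Gaussian vector. Hoeffding's lemma gives, as in [11],
$$\mathbb Ee^{\lambda Q_p}=\mathbb Ee^{\sqrt{2\lambda}\,g^\top M^{1/2}\zeta}\le\mathbb Ee^{\lambda g^\top Mg/4}=\det(I-\lambda M/2)^{-1/2}\le e^{\lambda\operatorname{tr}M/2}\le e^{k/9}.$$
So the remainder exceeds $a$ with probability at most $L\exp\big(k/9-Ba/(9L^2)\big)$. This is negligible, because $k=o(s)$. For each fixed chain we conclude that
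$$\mathbb P\{Z\ge x-4La\}\le e^{-(z^2/2-o(1))s}. \tag{3}$$

**Step 5** is a union bound. Let $\tau_i$ be the final number of pulls of $i\in A_k$. For a value $t$ taken by the $t_j$, the sum $\sum_{j:t_j=t}w_j$ telescopes. It depends only on the set $\{i:\tau_i\ge t\}$ and on the set $\{i:\tau_i>t\}$, the latter being replaced by $A_1$ when $t=t_2$.

The statistic $Z$ thus depends on the chain only through $A_k$, $(\tau_i)_{i\in A_k}$ and $A_1$. Since $\sum_i\tau_i\le n$, the number of possible statistics is at most
$$k\binom Kk\binom nk\le(en/k)^{3k}.$$
As $n/k\ge\frac12(\ln K)^{9/4}$, its logarithm is $O\big(n\ln\ln K/(\ln K)^{9/4}\big)=o(s)$. Summing (3) over these statistics and adding the negligible event of Step 1 concludes the proof. ∎

### 4.2. Ranking by empirical means

Ranks do not change under an increasing transformation. The original algorithm is therefore SR($\varphi$) for every increasing function $\varphi$ of the mean, and the analysis can use the best one.

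**Corollary 1.** *Fix a continuous $v:[0,1]\to(0,\infty)$ and $0\le\alpha<\beta\le1$. Suppose that each arm has variance at most $v(\mu_i)$, that at least $2k$ arms have mean at least $\beta$, and that $n\ge K(\ln K)^{3/2}$. Then Successive Rejects ensures that*
$$\mathbb P\{\mu_{J_n}\le\alpha\}\le\exp\Big(-\Big(\frac12\Big(\int_\alpha^\beta\frac{dy}{\sqrt{v(y)}}\Big)^2-o(1)\Big)s\Big).$$

**Proof.** Take a polynomial $\varphi$ of the mean with $0<\varphi'\le v^{-1/2}$ on $[0,1]$. Apply Proposition 1 with $\sigma=1$, $b=\varphi(\beta)$ and $z=x=\varphi(\beta)-\varphi(\alpha)$. The derivative $\varphi'$ can be chosen arbitrarily close to $v^{-1/2}$. ∎

### 4.3. Learning the index

In a general model the best index is not a function of the mean. The following lemma, proved in the Appendix, shows that some index always matches the lower bound.

**Lemma 1.** *Let $S$ be a model with $S_\varepsilon\ne\emptyset$, and let $0<z<R(\varepsilon)$. There is an index $\varphi$ with rational coefficients such that $v_\varphi\le1$ on $S$ and $\max_S\varphi-\max_{S_\varepsilon}\varphi>z$.*

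The forecaster below finds such an index with a vanishing fraction of its budget. Fix an enumeration of the indices with rational coefficients, and let $\delta=1/\ln\ln K$.

> **Adaptive SR.**
> 1. Pull each arm $t_0=\lfloor n/(K\ln K)\rfloor$ times.
> 2. Keep arm $i$ if at least $k$ arms $j$ satisfy $\|\hat m_{j,t_0}-\hat m_{i,t_0}\|_\infty\le2\delta$. Let $Y$ be the set of vectors $\hat m_{i,t_0}$ of the kept arms, and let $Y_\varepsilon=\{y\in Y:y_1\le\max_{y'\in Y}y'_1-\varepsilon+2\delta\}$.
> 3. For those of the first $L$ indices that have size at most $L$, compute
> $$x_\varphi=\max_Y\varphi-\max_{Y_\varepsilon}\varphi-1/L,\qquad\sigma_\varphi^2=\max_Yv_\varphi+1/L .$$
> 4. Among those with $x_\varphi\ge1/L$, select one that maximizes $x_\varphi/\sigma_\varphi$. Select the mean if there is none or if $Y_\varepsilon$ is empty.
> 5. Run SR($\varphi$) on all $K$ arms, with fresh rewards and the remaining budget.

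**Theorem 3 (Distribution-dependent upper bound).** *Let $S$ be a model, $\varepsilon>0$ and $c<R(\varepsilon)^2/2$. For all large $K$, all arms in $S$ satisfying (B) and all $n\ge K(\ln K)^{3/2}$, Adaptive SR ensures that*
$$\mathbb P\{r_n>\varepsilon\}\le\mathbb P\{\nu_{J_n}\in S_\varepsilon\}\le e^{-cs}.$$

**Proof.** The first inequality holds because $\max_i\mu_i\le\mu_S$. For the second, we may assume that $S_\varepsilon\neq\emptyset$. Fix $z\in(0,R(\varepsilon))$ with $z^2/2>c$.

Call $i$ *accurate* if $\|\hat m_{i,t_0}-m(\nu_i)\|_\infty\le a$. Since $t_0=(1+o(1))B/K$, the computation in Step 1 of Proposition 1 shows that, outside a negligible event, fewer than $ak$ arms are inaccurate. We assume this from now on. For the supremum norm we then have two properties.

- *Every $m(\nu)$, $\nu\in S$, is within $\delta$ of $Y$.* By (B), at least $k$ accurate arms have estimates within $\delta/2+a\le\delta$ of $m(\nu)$, and all of them are kept.
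- *Every $y\in Y$ is within $3\delta$ of $m(S)$.* Indeed, at least one of its $k$ neighbors is accurate.

It follows that each point of $m(S_\varepsilon)$ is within $\delta$ of $Y_\varepsilon$, and that each point of $Y_\varepsilon$ is within $3\delta$ of $m(S_{\varepsilon-8\delta})$.

Let $\varphi_0$ be given by Lemma 1. For large $K$ it is examined in line 3, and
$$\sigma_{\varphi_0}\le1+o(1),\qquad x_{\varphi_0}\ge\max_S\varphi_0-\max_{S_{\varepsilon-8\delta}}\varphi_0-o(1).$$
By compactness, the last maximum tends to $\max_{S_\varepsilon}\varphi_0$. Hence, for large $K$, the selected index $\varphi$ satisfies $x_\varphi\ge z\sigma_\varphi$ and $x_\varphi,\sigma_\varphi\ge1/L$.

Set $b=\max_S\varphi-L\delta$. By (B), at least $2k$ arms have $\varphi(\nu_i)\ge b$. Since $L^2\delta\to0$, we have $v_\varphi\le\max_Yv_\varphi+L\delta\le\sigma_\varphi^2$ on $S$. Likewise, for $\nu\in S_\varepsilon$,
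$$\varphi(\nu)\le\max_{Y_\varepsilon}\varphi+L\delta\le b-x_\varphi+5L\delta-1/L\le b-x_\varphi .$$
We conclude by applying Proposition 1, conditionally on the first $Kt_0$ pulls, with a remaining budget of at least $(1-1/\ln K)\,n$. ∎

## 5. Conclusions for many arms: Reservoirs, examples, comparison of the forecasters

In the reservoir model, the forecaster can request any number of arms, drawn independently from a law $\Pi$ on $S$. The regret is $\mu_S-\mu_{J_n}$. Let $e^{-\omega(\delta)}$ be the infimum of the $\Pi$-masses of the balls of radius $\delta$. We call $\Pi$ **regular** if $\omega(\delta)=o(1/\delta)$ as $\delta\to0$.

**Corollary 2.** *Let $\Pi$ be a regular reservoir on a model $S$ with $R(\varepsilon+)=R(\varepsilon)$. Adaptive SR, run on $\lfloor n/(\ln n)^{3/2}\rfloor$ arms, satisfies*
$$-\frac{\ln^2n}{n}\ln\mathbb P\{r_n>\varepsilon\}\longrightarrow\frac{R(\varepsilon)^2}2 .$$
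*No forecaster has a larger upper limit, even if it knows $\Pi$.*

**Proof.** A maximal subset of $S$ with pairwise distances larger than $\delta/2$ has at most $e^{\omega(\delta/4)}$ points. Every ball of radius $\delta$ contains the ball of radius $\delta/2$ around one of them. By Chernoff's bound, $K$ independent draws put at least $Ke^{-\omega(\delta/2)}/2$ arms in every ball of radius $\delta$, except with probability
$$\exp\big(\omega(\delta/4)-Ke^{-\omega(\delta/2)}/8\big).$$

Take $\delta=1/\ln\ln K$ and $K=\lfloor n/(\ln n)^{3/2}\rfloor$. Then (B) fails with probability at most $\exp(-n/(\ln n)^{3/2+o(1)})$, and Theorem 3 gives the upper bound on the error.

For the lower bound, a forecaster uses at most $K=n+1$ arms, which may be drawn in advance. Taking $\delta=\eta/\ln K$ shows that they satisfy (A$_\eta$) with probability tending to one. They are exchangeable, so Theorem 2 applies. ∎

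Regularity allows infinite-dimensional models. For instance, consider the densities on $[0,1]$ whose logarithms lie in a fixed closed ball of $C^{1,1}$. This set has metric entropy $O(\delta^{-1/2})$. Mixing the uniform laws on minimal $2^{-j}$-nets, with weights $2^{-j}$, gives a regular reservoir on it.

**Remark 1 (Successive Rejects is optimal in exponential families).** Let $S$ be a compact arc of a natural exponential family on $[0,1]$, with variance function $v$. Its length element is $d\mu/\sqrt{v(\mu)}$. So, as long as $\mu_S-\varepsilon$ exceeds the smallest mean in $S$,
$$R(\varepsilon)=\int_{\mu_S-\varepsilon}^{\mu_S}\frac{dy}{\sqrt{v(y)}} .$$
Under (B), Corollary 1 applies with any $\beta<\mu_S$ and matches Theorem 2. The unmodified algorithm of [1] is thus exactly optimal for all these $\varepsilon$ simultaneously, without knowing the family.

**Example 1 (Bernoulli conversion is not enough).** Let $\varepsilon\le1/4$. Let $S$ consist of the laws on $\{0,\frac12,1\}$ with mean at most $\frac12$ and with all three masses at least $\varepsilon/2$. Every element of $S_\varepsilon$ gives mass at least $2\varepsilon$ to $0$. Its distance from the law with masses $(\varepsilon/2,\,1-\varepsilon,\,\varepsilon/2)$ is therefore at least $2(\sqrt{2\varepsilon}-\sqrt{\varepsilon/2})=\sqrt{2\varepsilon}$. So the optimal constant $R(\varepsilon)^2/2$ is at least $\varepsilon$. After conversion to Bernoulli rewards, it drops to $\frac12\arcsin^2(2\varepsilon)\approx2\varepsilon^2$.

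**Remark 2 (Scope).** The results are asymptotic, for a fixed $\varepsilon$ and a known budget, and our $o(1)$ terms vanish slowly. When $R(\varepsilon)=\infty$, for instance when a gap separates the good arms from the bad ones, they show that the exponent is of larger order than $n/\ln^2K$ but do not identify it.

## 6. Pure exploration on arbitrary spaces of arms

### 6.1. Description of the model

Let $\mathcal X$ be a measurable space. An environment $E$ is a Markov kernel from $\mathcal X$ to $[0,1]$, with mean-payoff function $\mu$ and $\mu^*=\sup\mu$. The simple regret is $r_n=\mu^*-\mu(J_n)$, where $J_n$ may be drawn at random. As in [2], a family $\mathcal F$ of environments is **explorable** if some forecaster, not knowing $n$, ensures that $\mathbb Er_n\to0$ for each $E\in\mathcal F$. By [2, Lemma 2], this holds if and only if some forecaster has sublinear expected cumulative regret for each $E\in\mathcal F$.

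We call $\mathcal F$ **noisy** if there is a kernel $E_0$ with the following property. Every mean-payoff function occurring in $\mathcal F$ is that of some $E\in\mathcal F$ with $E(x)\ll E_0(x)$ for all $x$. This covers families with Bernoulli rewards and families whose rewards have Lebesgue densities. It also covers every family defined only by conditions on $\mu$, since such a family contains the Bernoulli versions of its members.

### 6.2. A characterization and a universal rate

**Theorem 4.** *For a noisy family $\mathcal F$, the following statements are equivalent.*

1. *$\mathcal F$ is explorable.*
2. *There is a probability measure $\lambda$ on $\mathcal X$ with $\lambda\{\mu>\mu^*-\varepsilon\}>0$ for all $E\in\mathcal F$ and all $\varepsilon>0$.*
3. *There is a forecaster, knowing $n$, such that for all $E\in\mathcal F$ and all $\varepsilon\in(0,1)$,*
$$\mathbb P\{r_n>\varepsilon\}\le\exp\Big(-\big(2\arcsin^2\varepsilon-o(1)\big)\frac n{\ln^2n}\Big).$$

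Only the $o(1)$ term depends on the family and on the environment.

**Proof.** *(1 ⇒ 2).* Run the forecaster on $E_0$, and let $\lambda$ be the mixture of the laws of the $J_n$ with weights $2^{-n}$. Let $E\in\mathcal F$ be dominated by $E_0$. By induction on $n$, the law of the history under $E$ is absolutely continuous with respect to its law under $E_0$. If $\lambda\{\mu>\mu^*-\varepsilon\}=0$, then $r_n\ge\varepsilon$ almost surely under $E$ for every $n$, which contradicts explorability.

*(2 ⇒ 3).* Run Successive Rejects on $K=\lfloor n/(\ln n)^{3/2}\rfloor$ independent draws from $\lambda$. We may assume that $\mu^*\ge\varepsilon$. For $\eta\in(0,\varepsilon)$, at least $2k$ of these arms have mean at least $\mu^*-\eta$, except with probability $e^{-\Omega(K)}$. Apply Corollary 1 with $v(y)=y(1-y)+\eta$, $\alpha=\mu^*-\varepsilon$ and $\beta=\mu^*-\eta$, and let $\eta\to0$. It remains to note that
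$$\int_{\mu^*-\varepsilon}^{\mu^*}\frac{dy}{\sqrt{y(1-y)}}\ge\int_{(1-\varepsilon)/2}^{(1+\varepsilon)/2}\frac{dy}{\sqrt{y(1-y)}}=2\arcsin\varepsilon,$$
because the integrand is convex and symmetric about $1/2$.

*(3 ⇒ 1).* Restart the forecaster with budgets $2,4,8,\dots$, and output the last completed recommendation. ∎

In particular, give a topological space its Baire $\sigma$-algebra. Its continuous environments form an explorable family if and only if some probability measure charges every nonempty set $\{g>0\}$ with $g$ continuous. For metric spaces this is the separability criterion of [2]. It also holds for every product of compact intervals, separable or not.

### 6.3. The universal rate cannot be improved

Some families, such as those with finitely many arms, admit faster rates. The next result shows that no better guarantee holds for all explorable families.

Let $\mathcal F_0$ be the family of Bernoulli environments on $[0,1]$ whose Borel mean-payoff function has Lebesgue essential supremum $\mu^*$. It is explorable by Theorem 4.

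**Theorem 5.** *For every forecaster, knowing $n$ or not, and every $\varepsilon\in(0,1)$, there is an environment in $\mathcal F_0$ such that*
$$\liminf_{n\to\infty}\;-\frac{\ln^2n}n\ln\mathbb P\{r_n>\varepsilon\}\le2\arcsin^2\varepsilon .$$

**Proof.** We use Baire's theorem, together with the fact that the permutations in Theorem 2 move only $o(K)$ arms. Let $b=(1+\varepsilon)/2$, $b_0=(1-\varepsilon)/4$ and $c=2\arcsin^2\varepsilon$. The model $S$ of Bernoulli laws with means in $[b_0,b]$ satisfies $R(\varepsilon+)^2/2=c$.

**Step 1** sets up a complete space of environments. Run the forecaster, for each budget, with fair-coin rewards. Let $\lambda_0$ be a probability measure dominating Lebesgue measure and the laws of all pulled and recommended arms. Let $W$ be the complement of the countable set of its atoms, and let $\lambda$ be its normalized restriction to $W$.

Let $\mathcal M$ be the set of Borel functions $f:W\to[b_0,b]$, extended by $b_0$ on the atoms. Modulo $\lambda$-null sets, it is complete for the $L^1(\lambda)$ distance. Write $I_t$ and $U_t$ for the arm and the reward of round $t$, and define
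$$q_n(f)=\mathbb P_f\{f(J_n)<b-\varepsilon\}=\mathbb E_{1/2}\Big[\mathbf 1_{\{f(J_n)<b-\varepsilon\}}\prod_{t\le n}2f(I_t)^{U_t}\big(1-f(I_t)\big)^{1-U_t}\Big].$$
This depends only on the class of $f$. By Fatou's lemma along almost everywhere convergent subsequences, it is lower semicontinuous. So is $f\mapsto\mathrm{Leb}\{f>b-1/l\}$, for each $l\ge2$. The following sets are therefore open:
$$G_l=\big\{f:\ q_n(f)>e^{-(c+1/l)\,n/\ln^2n}\text{ for some }n\ge l\big\},\qquad H_l=\big\{f:\ \mathrm{Leb}\{f>b-1/l\}>0\big\}.$$

**Step 2** shows that they are dense. Fix $f\in\mathcal M$, and cut $W$ into $K$ consecutive cells of $\lambda$-measure $1/K$. Some cell has positive Lebesgue measure, and setting $f=b$ on it shows that $H_l$ is dense.

For $G_l$, replace $f$ by its average on each cell. Then overwrite the values of the first $\lceil K/\ln K\rceil$ cells by a regular grid of $[b_0,b]$ that includes $b$. The resulting functions $f_K$ converge to $f$ in $L^1(\lambda)$. For every $\eta>0$ and all large $K$, their $K$ values satisfy (A$_\eta$).

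On functions that are constant on the cells, the forecaster with budget $n=K$ induces a $K$-armed forecaster. Pulls of atoms are simulated. A recommended atom, which is always an error, is replaced by an arbitrary cell. Theorem 2 then provides a permutation of $o(K)$ cells that turns $f_K$ into an element of $G_l$. These permuted functions still converge to $f$, so $G_l$ is dense.

**Step 3** concludes. By Baire's theorem, some $f$ belongs to all the $G_l$ and all the $H_l$. Its supremum and its essential supremum both equal $b$. It thus defines an environment of $\mathcal F_0$ for which $\mathbb P\{r_n>\varepsilon\}=q_n(f)$, and membership in every $G_l$ gives the claim. ∎

## Appendix. Proof of Lemma 1

The index is a smoothed version of the distance to $S_\varepsilon$. Fix $\nu_0\in S$ and numbers $z<z'<z''<d(\nu_0,S_\varepsilon)$. Fix also $\eta\in(0,1)$ with $z'/(1+\eta)>z$.

**Step 1** builds a function that is 1-Lipschitz at a fixed small scale. A *$\delta$-chain* is a finite sequence in $S$ whose consecutive distances are at most $\delta$. Its length is the sum of these distances.

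For some $\delta>0$, every $\delta$-chain from $\nu_0$ to $S_\varepsilon$ is longer than $z''$. Otherwise, parametrizing chains by their cumulative length would give, for every $\delta$, a map $\gamma_\delta:[0,z'']\to S$ going from $\nu_0$ to $S_\varepsilon$, with
$$h(\gamma_\delta(x),\gamma_\delta(y))\le|x-y|+\delta .$$
Since $S$ and $S_\varepsilon$ are compact, a diagonal extraction would yield a 1-Lipschitz path from $\nu_0$ to $S_\varepsilon$. Its length would be at most $z''$, a contradiction.

Fix such a $\delta$. Let $f(\nu)$ be the smaller of $z'$ and the infimum of the lengths of the $\delta$-chains from $\nu$ to $S_\varepsilon$. Then $f(\nu_0)=z'$, $f=0$ on $S_\varepsilon$, and
$$|f(\nu)-f(\nu')|\le h(\nu,\nu')\qquad\text{whenever }h(\nu,\nu')\le\delta. \tag{4}$$

**Step 2** passes to finitely many coordinates. Choose $\alpha\in(0,\eta\delta/16)$ with $(z'-6\alpha)/(1+\eta)>z$.

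A compact subset of $L^\infty(\rho)$ is uniformly approximated by simple functions on a common finite partition. So there is a partition $P_1,\dots,P_N$ of $[0,1]$, with cells of positive $\rho$-measure, such that replacing $p_\nu$ by its cell averages moves $2\sqrt{p_\nu}$ by at most $\alpha/2$ in $L^2(\rho)$, for all $\nu\in S$. The map $H(\nu)=\big(2\sqrt{\nu(P_l)}\big)_{l\le N}$ then satisfies, for the Euclidean norm,
$$h(\nu,\nu')\le|H(\nu)-H(\nu')|+\alpha .$$

For $y$ in the open $\alpha$-neighborhood $V$ of $H(S)$, define
$$F(y)=\inf\big\{f(\nu)+(1+\eta)\,|y-H(\nu)|\ :\ \nu\in S,\ |y-H(\nu)|\le\delta/2\big\}.$$
Pick $\nu'$ with $|y-H(\nu')|<\alpha$. Its value in the infimum is at most $f(\nu')+2\alpha$. Any admissible $\nu$, with $u=|y-H(\nu)|$, satisfies $h(\nu,\nu')\le u+2\alpha\le\delta$. By (4), its value is at least $f(\nu')+\eta u-2\alpha$.

It follows that $|F\circ H-f|\le2\alpha$ on $S$, and that the infimum can be restricted to $u<\delta/4$. Such a $\nu$ remains admissible at every point within $\delta/4$ of $y$. Hence $F$ is locally $(1+\eta)$-Lipschitz on $V$.

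By mollification, there is a smooth function $\tilde F$, defined near $H(S)$, with $|\nabla\tilde F|\le1+\eta$ and $|\tilde F\circ H-f|\le3\alpha$. Put $\Gamma(w)=\tilde F(2\sqrt{w_1},\dots,2\sqrt{w_N})$. The vectors $w(\nu)=(\nu(P_l))_l$ form a compact set with positive coordinates, and $\Gamma$ is smooth near it. For $\nu\in S$,
$$\operatorname{Var}_\nu\Big(\sum_l\partial_l\Gamma(w(\nu))\,\mathbf 1_{P_l}(X)\Big)\le\sum_l\partial_l\Gamma(w(\nu))^2\,\nu(P_l)=|\nabla\tilde F(H(\nu))|^2\le(1+\eta)^2 .$$
Moreover, $\Gamma(w(\nu_0))-\max_{S_\varepsilon}\Gamma\circ w\ge z'-6\alpha$.

**Step 3** approximates by polynomials. Divide $\Gamma$ by a number slightly larger than $1+\eta$, so that the variance above is uniformly smaller than $1$ and the gap is still larger than $z$. Extend $\Gamma$ smoothly to $\mathbb R^N$ with a cutoff. Then make three replacements:

1. replace each $\mathbf 1_{P_l}$ by a polynomial close to it in $L^2(\rho)$;
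2. replace $\Gamma$ by a polynomial that is $C^1$-close to it on a large cube;
3. round the coefficients of the resulting polynomial in the moments to rationals.

The densities $p_\nu$ are uniformly bounded. Each replacement therefore changes the values and the variances by arbitrarily little, uniformly on $S$. The result is the required index. ∎
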